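\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\clos}{\mathop{\mathrm{cl}}}
\newcommand{\ct}{^{\mathrm{T}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{A Short Proof of Non-Universality for Doubly Stochastic Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Zhan's theorem that the entries of a finitely generated semigroup of doubly stochastic matrices form a nowhere dense set.

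We show that the semigroup becomes topologically closed once the finitely many averaging matrices are added to its generators. The argument uses one sum-of-squares identity and the compactness of closed bounded sets of matrices.
\end{abstract}

\section{Introduction}

Finitely many kinds of gates suffice for reversible computation \cite{Tof80} and, up to approximation, for quantum computation \cite{Shi03}. Doubly stochastic matrices describe random mixtures of reversible operations, so one might expect them to have a finite universal set too. Zhan proved that in any fixed dimension they do not, even if one asks only that a single entry approximate all the values in some small interval.

\begin{theorem}[\cite{Zha20}, informal]\label{theorem:main}
The numbers that occur as entries in a finitely generated semigroup of $n\times n$ doubly stochastic matrices form a nowhere dense set.
\end{theorem}

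The purpose of this paper is to prove the theorem in about a page. Its formal version is Theorem~\ref{theorem:formal}, which contains \cite[Theorem~5.12]{Zha20}. We deduce it from the following statement. Here an \emph{averaging} is a matrix that replaces the coordinates in each block of some partition by their mean.

\begin{theorem}[informal]\label{theorem:closed-informal}
A finite set of doubly stochastic matrices that includes all the averagings generates a closed semigroup.
\end{theorem}

Such a semigroup is both countable and compact, and so is its set of entries. Since there are only finitely many averagings, Theorem~\ref{theorem:main} follows.

\subsection{Proof Overview}

Let $X$ be a limit of products of generators. To write $X$ as a finite product, one could try to remove generators from its left one at a time. This need not make progress. For example, if
\[
M=\begin{pmatrix}2/3&1/3\\1/3&2/3\end{pmatrix},
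\qquad
X=\lim_{k\to\infty}M^k=\begin{pmatrix}1/2&1/2\\1/2&1/2\end{pmatrix},
\]
then removing $M$ leaves $X$ again, because $M$ only mixes rows of $X$ that are already equal.

The remedy is to write $X=E_XX$ first, where $E_X$ averages over the classes of equal rows of $X$. The factors that make no progress merely permute the columns of $E_X$. However many of them there are, their effect lies in a finite set. We cut the product just after the first factor that leaves this set. Unless $X$ is already a finite product, this gives $X=AY$, where $A$ is a finite product and $Y$ is a limit of products with strictly larger Frobenius norm than $X$.

This cannot be repeated forever. Otherwise the remainders would have a cluster point $Z$. They would all be reachable from $Z$ in the limit, with norms approaching $\|Z\|$ from below. But the first generator that does more than permute the rows of $Z$ lowers the norm by a definite amount, and the loss is never recovered.

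Thus both halves of the proof look at the first exit from a finite set. We record that observation in Section~\ref{section:exit} and apply it twice in Section~\ref{section:averagings}.

\subsection{Related Work}

The only earlier proof of Theorem~\ref{theorem:main} that we know is Zhan's \cite{Zha20}. It factors each generator into a permutation and an $\varepsilon$-domestic matrix, proves by majorization estimates that infinite products of domestic matrices converge, and identifies their limits. It then applies a general theorem on convergent semigroups, proved by transfinite induction up to $\omega^\omega$. Our proof needs none of these steps, and we do not reprove that general theorem. We do take from Zhan the plan of showing that the closure is countable, and the choice of averagings as extra generators. Indeed, Theorem~\ref{theorem:closed-informal} can be read off from that paper when the generators also include all permutations. Our Lemma~\ref{lemma:exit} is a variant, for finite sets, of the cutting argument in \cite[Lemma~4.1]{Zha20}. The norm gap at $Z$ is analogous to the remark there that entries cannot accumulate at $1$. What we add is the use of $E_X$ to force progress, together with the argument that progress must stop.

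Closely related results concern water transport on graphs, where each generator averages over a connected set of vertices. Gollin et al.\ \cite[Section~4]{GHH24} proved that the vectors reachable from a given vector form a compact set. Their proof uses the monotonicity of the Euclidean norm, the convergence theorem of Amemiya and Ando \cite{AA65}, and Zorn's lemma. One consequence is that finite optimal strategies exist; according to \cite{CTT26}, a simplified proof of this consequence appears in \cite{Tao25}. Tao and Yang \cite{TY26} bounded the length of such strategies in terms of the number of vertices.

The identity in Lemma~\ref{lemma:norm} is the usual variance formula behind Jensen's inequality. Its use as a measure of progress is standard in distributed averaging; see for instance \cite{NOOT09}.

\section{Preliminaries}

We write $M[i,j]$ for the entries of a matrix $M$, and $\|M\|=(\sum_{i,j}M[i,j]^2)^{1/2}$ for its Frobenius norm. The Euclidean norm of a vector $x$ is $|x|$. Let $\cD_n$ be the set of $n\times n$ \emph{doubly stochastic} matrices, that is, non-negative matrices whose row sums and column sums are all $1$. It is compact, closed under multiplication, and contains the group $S_n$ of permutation matrices.

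Products of sets of matrices are taken elementwise, as in $\cF\cG=\{FG:F\in\cF,\ G\in\cG\}$. For $\cM\subseteq\cD_n$, let $\gen{\cM}$ be the set of finite products of members of $\cM$, including the identity as the empty product. Its closure $\clos\gen{\cM}$ is a compact subset of $\cD_n$.

\section{Exits from a Finite Set}\label{section:exit}

\begin{lemma}\label{lemma:exit}
Let $\cM,\cF\subseteq\cD_n$ be finite, and let $\cK=\clos\gen{\cM}$. Then
\[
\cF\cK\subseteq\cF\cup\bigl((\cF\cM)\setminus\cF\bigr)\cK
\qquad\text{and}\qquad
\cK\cF\subseteq\cF\cup\cK\bigl((\cM\cF)\setminus\cF\bigr).
\]
\end{lemma}

\begin{proof}
Let $F\in\cF$ and $M_1,\ldots,M_k\in\cM$. If $FM_1\cdots M_k\notin\cF$, then the first partial product $FM_1\cdots M_i$ outside $\cF$ lies in $(\cF\cM)\setminus\cF$, and $M_{i+1}\cdots M_k\in\cK$. So the right side of the first inclusion contains $\cF\gen{\cM}$. It is a finite union of compact sets, hence closed, so it also contains $\cF\cK$. The second inclusion is symmetric.
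\end{proof}

\section{Doubly Stochastic Matrices and Averagings}\label{section:averagings}

\subsection{Norm-Preserving Products}

\begin{definition}
The \emph{averaging} over a partition of $\{1,\ldots,n\}$ is the matrix whose $(i,j)$ entry is $1/|I|$ if $i$ and $j$ lie in the same block $I$, and $0$ if they lie in different blocks. Let $\cA_n\subseteq\cD_n$ be the finite set of all averagings. For $X\in\cD_n$, let $E_X$ be the averaging in which $i$ and $j$ share a block exactly when rows $i$ and $j$ of $X$ are equal.
\end{definition}

Averaging equal rows does not change them, so $E_XX=X$ and $E_XE_X=E_X$.

\begin{lemma}\label{lemma:norm}
Let $A,Y\in\cD_n$ and $X=AY$. Then $\|X\|\leq\|Y\|$. If equality holds, then there is $P\in S_n$ with $X=PY$ and $E_XA=E_XP$.
\end{lemma}

\begin{proof}
Let $x_i$ and $y_j$ be the rows of $X$ and $Y$. Since $x_i=\sum_jA[i,j]\,y_j$ and $A$ is doubly stochastic,
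\[
\sum_{i,j}A[i,j]\,|x_i-y_j|^2=\|X\|^2-2\|X\|^2+\|Y\|^2=\|Y\|^2-\|X\|^2.
\]
This proves the inequality. If equality holds, then
\begin{equation}\label{eq:support}
A[i,j]=0\quad\text{whenever }x_i\neq y_j.
\end{equation}
For a row vector $r$, let $I_r=\{i:x_i=r\}$ and $J_r=\{j:y_j=r\}$. Summing the block $I_r\times J_r$ of $A$ by rows and by columns gives $|I_r|=|J_r|$. Matching each $I_r$ with $J_r$, we get a permutation matrix $P$ that also satisfies \eqref{eq:support}, and hence $X=PY$.

Finally, for $i\in I_r$ we have $(E_XA)[i,j]=|I_r|^{-1}\sum_{k\in I_r}A[k,j]$. By \eqref{eq:support}, this is $1/|I_r|$ if $j\in J_r$ and $0$ otherwise. The same calculation applies to $P$, so $E_XA=E_XP$.
\end{proof}

\subsection{From Closedness to Nowhere Density}

\begin{theorem}\label{theorem:closed}
If $\cM$ is finite and $\cA_n\subseteq\cM\subseteq\cD_n$, then $\gen{\cM}$ is closed.
\end{theorem}

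\begin{proof}
Let $\cK=\clos\gen{\cM}$, and call the matrices in $\cK\setminus\gen{\cM}$ \emph{missing}.

\medskip\noindent
\emph{Step 1: Every missing $X$ can be written as $AY$, where $A\in\gen{\cM}$, $Y$ is missing, and $\|Y\|>\|X\|$.}

Let $\cF=(E_XS_n)\cap\gen{\cM}$, which contains $E_X$. Then $X=E_XX$ lies in $\cF\cK$ but not in $\cF$. By Lemma~\ref{lemma:exit}, $X=AY$ for some $A\in(\cF\cM)\setminus\cF$ and $Y\in\cK$. Since $A\in\gen{\cM}$ and $X$ is missing, $Y$ is missing. Since $A$ has $E_X$ as a left factor, $A=E_XA$. If $\|Y\|=\|X\|$, then Lemma~\ref{lemma:norm} would give $A=E_XA\in E_XS_n$, and so $A\in\cF$, which is false. Hence $\|Y\|>\|X\|$.

\medskip\noindent
\emph{Step 2: No matrix is missing.}

Otherwise, repeating Step~1 gives $X_0,X_1,\ldots\in\cK$ with $X_k\in\gen{\cM}X_{k+1}$ and $\|X_k\|<\|X_{k+1}\|$ for all $k$. Let $Z$ be the limit of a convergent subsequence, so that $\|X_k\|$ increases strictly to $\|Z\|$. For fixed $k$ and every $l>k$, write $X_k=B_lX_l$ with $B_l\in\gen{\cM}$. Along a further subsequence $B_l$ converges in $\cK$, which shows that $X_k\in\cK Z$.

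Now let $\cF=S_nZ$ and $\cG=(\cM\cF)\setminus\cF$. Each $X_k$ lies in $\cK\cF$, but not in $\cF$ because $\|X_k\|<\|Z\|$. Hence $X_k\in\cK\cG$ by Lemma~\ref{lemma:exit}. The set $\cG$ is finite, and its members lie in $\cD_nZ$ but not in $S_nZ$. Lemma~\ref{lemma:norm} therefore gives
\[
\|X_k\|\leq\max_{G\in\cG}\|G\|<\|Z\|\qquad\text{for all }k.
\]
This contradicts $\|X_k\|\to\|Z\|$.
\end{proof}

\begin{theorem}\label{theorem:formal}
Let $\cM\subseteq\cD_n$ be finite, and let $p,q\in\mathbb{R}^n$. Then each of the sets
\[
\{q\ct Mp:M\in\gen{\cM}\}
\qquad\text{and}\qquad
\{M[i,j]:M\in\gen{\cM},\ 1\leq i,j\leq n\}
\]
has countable closure, and is therefore nowhere dense in $\mathbb{R}$.
\end{theorem}

\begin{proof}
The semigroup $\gen{\cM\cup\cA_n}$ is countable, and by Theorem~\ref{theorem:closed} it is compact. Its image under the continuous map $M\mapsto q\ct Mp$ is thus a countable compact set containing the first set. The second set is a union of $n^2$ sets of the first kind, with $p$ and $q$ standard basis vectors. So both closures are countable, and neither contains an interval.
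\end{proof}

\end{document}
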